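# Optimal bounds for Milnor invariants in terms of crossing number, ropelength and thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A link with $n\ge3$ components and a top Milnor linking number of size $M$ has at least $2nM^{1/(n-1)}$ crossings, with equality for the Borromean rings. Its ropelength is at least $10^{-3}\,nM^{3/(4(n-1))}$. We construct Brunnian links showing that both bounds, and the resulting bound on embedding thickness, are optimal up to absolute constants, simultaneously in $n$ and $M$. The ropelength bound extends to invariants with repeated indices. For these we halve the best known thickness exponent and prove that the new exponent is optimal for classical links.

## 1. Introduction

Links are ordered and oriented. We write $\operatorname{Cr}$ for crossing number and $\operatorname{Rop}$ for ropelength, the infimum of length divided by thickness (reach) over an isotopy class. The embedding thickness $\mathcal T$ is the supremum of the thicknesses of representatives in the unit ball.

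For a sequence $I=(i_1,\dots,i_d)$ with $d\geq2$, Milnor's invariant $\bar\mu_L(I)$ is a residue modulo an integer $\Delta(I)\geq 0$ [M2]. Let $M_I(L)$ be the least absolute value of an integer representing it. If $L$ has $n$ components, let $M(L)$ be the maximum of $M_I(L)$ over the orderings $I$ of $\{1,\dots,n\}$.

### Previous results

In response to a question of Freedman and Krushkal [FK], Komendarczyk and Michaelides [KM] proved
$$\operatorname{Cr}(L)\ge \tfrac{n-1}{3}\,M(L)^{\frac1{n-1}},\qquad \operatorname{Rop}(L)\ge n^{1/4}M(L)^{\frac{3}{4(n-1)}}.$$
Combining the first inequality with the Buck–Simon estimate $\operatorname{Cr}=O(\operatorname{Rop}^{4/3})$ [BS] replaces $n^{1/4}$ by a multiple of $n^{3/4}$.

Komendarczyk, Koytcheff and Manin [KKM] studied links of thickness $\tau$ in $S^m$. Suppose that one component is a circle, the others have codimension two, and the relevant lower invariants vanish. For invariants of length $d$ they proved the following.

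* For distinct indices, $|\bar\mu|\le C(m,d)\tau^{-(m+1)(d-1)}$. The exponent is optimal for each fixed $d$. The dependence of the constant on $d$ is not determined.
* For repeated indices, $|\bar\mu|\le C(m,d)\tau^{-2(m+1)(d-1)}$.

They left open the gap between these exponents, and asked for thick classical links with large invariants, even for $\bar\mu(1122)$.

### New results

**Theorem A.** Every diagram of a link $L$ with $n\ge3$ components has at least $2nM(L)^{1/(n-1)}$ crossings between different components. Consequently
$$\operatorname{Cr}(L)\ge 2n\,M(L)^{\frac1{n-1}},\qquad \operatorname{Rop}(L)^{4/3}\ge 3n\,M(L)^{\frac1{n-1}}.$$

This improves both inequalities of [KM] for every $n\geq3$, the first by a factor greater than six. The constant $2$ cannot be increased, because the Borromean rings have six crossings and $M=1$.

**Theorem B.** Let $L\subset\mathbb R^3$ have thickness at least $1$ and component lengths $\ell_j$. For every $I=(i_1,\dots,i_d)$, with repetitions allowed,
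$$\ell_{i_1}+\dots+\ell_{i_d}\ \ge\ \frac{d}{1000}\,M_I(L)^{\frac{3}{4(d-1)}},\qquad \operatorname{Cr}(L)\ge\frac4{27}\,M_I(L)^{\frac1{d-1}}.$$
In particular, every $n$-component link satisfies
$$\operatorname{Rop}(L)\ge \frac n{1000}\,M(L)^{\frac{3}{4(n-1)}}.$$

We have not optimized the constant $1/1000$, and Theorem A is numerically better unless $n$ is very large. The linear dependence on $n$, however, is the correct one.

**Theorem C.** For all $n\ge2$ and $M\ge1$, the extremal values over $n$-component links with $M(L)\ge M$ satisfy
$$\min\operatorname{Cr}\asymp nM^{\frac1{n-1}},\qquad \inf\operatorname{Rop}\asymp nM^{\frac3{4(n-1)}},\qquad \sup\mathcal T\asymp n^{-1/3}M^{-\frac1{4(n-1)}}.$$
The implied constants are absolute. A single family of Brunnian links attains all three orders.

**Theorem D.**

1. A smooth link of thickness $\tau$ in $S^3$ satisfies $M_I\le C(d)\,\tau^{-4(d-1)}$ for every $I$ of length $d$. For a link in $S^m$, $m\ge4$, consisting of $(m-2)$-spheres and one circle, the Milnor invariants of length $d$ have absolute value at most $C(m,d)\,\tau^{-(m+1)(d-1)}$. Repeated indices are allowed.
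2. Suppose some classical link has $\bar\mu(I)\neq0$ and all shorter invariants zero. Then there are such links in $S^3$, of arbitrarily small thickness $\tau$, with $|\bar\mu(I)|\ge c_I\,\tau^{-4(d-1)}$, where $c_I>0$.

For classical links this closes the gap in [KKM]. For example, the maximal growth of $\bar\mu(1122)$ is exactly of order $\tau^{-12}$, whereas the bound in [KKM] is $\tau^{-24}$. We define the invariants by the Magnus expansion in all dimensions (see §6 for $m\ge4$). The paper [KKM] uses Massey products; for the classical equivalence see [Po].

The main geometric idea is a localization of the Buck–Simon estimate. If the average component length is $\ell$, we find a diagram that can be cut into $O(n)$ arcs, any two of which cross $O(\ell^{4/3})$ times. The ordering conditions in the Magnus expansion then supply the power of $n$ that the total crossing number misses.

## 2. A tree expansion

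Fix a diagram $D$ of $L$ and parametrize each component by $[0,1]$, starting away from the crossings. A crossing $c$ has a sign $\varepsilon_c$, an over-component $o(c)$, a time $c^+$ on that component, and a time $c^-$ on its under-component.

In the ring of integer power series in noncommuting variables $X_j$, consider the equations
$$U_j(t)=\prod_{\substack{L_j\text{ is under at }c\\ c^-<t}}(1+Y_c)^{\varepsilon_c},\qquad Y_c=U_{o(c)}(c^+)^{-1}\,X_{o(c)}\,U_{o(c)}(c^+).\tag{1}$$
The product is ordered by increasing $c^-$. These equations determine the $Y_c$ uniquely, degree by degree. They are the Magnus expansion of Milnor's recursion for the Wirtinger generators [M2, proof of Theorem 4].

The $j$th longitude has expansion $\lambda_j=(1+X_j)^{-w_j}U_j(1)$, where $w_j$ is the self-writhe of $L_j$. Put $k=d-1$. The coefficient $\mu_D(I)$ of $X_{i_1}\cdots X_{i_k}$ in $\lambda_{i_d}$ represents $\bar\mu_L(I)$. The modulus $\Delta(I)$ is the gcd of the $\mu_D(J)$, where $J$ runs over cyclic rotations of proper subsequences of $I$.

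By [M2], $\bar\mu(I)$ is invariant under cyclic rotation of $I$, depends only on the components occurring in $I$, and vanishes when $I$ is constant. We may therefore assume $i_1\ne i_d$. Then $\mu_D(I)$ is the coefficient of $X_{i_1}\cdots X_{i_k}$ in $U_{i_d}(1)$.

An *interval tree* is a tree on $\{1,\dots,d\}$, rooted at $d$, in which each vertex together with its descendants forms an interval. Write $\pi(s)$ for the parent of $s$. A child of $v$ is *left* or *right* according as it is smaller or larger than $v$.

A *labelling* assigns to each $s\le k$ a crossing $c_s$ at which $L_{i_s}$ passes over $L_{i_{\pi(s)}}$. It is *admissible* if both of the following hold.

* At each $v\ne d$, the times $c_s^-$ of the children are less than $c_v^+$. On each side of $v$ they weakly increase as $s$ moves away from $v$.
* The times $c_s^-$ of the children of $d$ weakly increase with $s$.

**Lemma 1.** The integer $\mu_D(I)$ is a sum, over admissibly labelled interval trees $T$, of terms in $\{0,\pm1\}$. If the indices are distinct, the term is $\sigma(T)\prod_s\varepsilon_{c_s}$, where $\sigma(T)=\pm1$ depends only on $T$.

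For distinct indices this is a form of the Kravchenko–Polyak formula [KP], on which [KM] is also based.

*Proof.* Expanding (1) writes $U_j(t)$ as a sum of products $Y_{c_1}\cdots Y_{c_l}$ with $c_1^-\le\dots\le c_l^-<t$. The coefficients lie in $\{0,\pm1\}$, and equal $\prod\varepsilon_{c_r}$ when the crossings are distinct. The same holds for $U_j(t)^{-1}$, with the order and the crossing signs reversed.

To extract the coefficient of a word from $Y_{c_1}\cdots Y_{c_l}$, split the word into $l$ nonempty consecutive blocks. To extract a block from $Y_c=U^{-1}X_{o(c)}U$, choose the position $s$ that supplies $X_{o(c)}$, and set $c_s=c$. Then repeat the procedure on the parts of the block to the left and right of $s$. Their blocks supply the left and right children of $s$.

These choices are exactly the admissibly labelled interval trees. If the indices are distinct, so are the crossings $c_s$, and the sign is as stated. ∎

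Draw the edges of an interval tree as semicircles above a line. They do not cross. Indeed, every vertex strictly between $s$ and $\pi(s)$ is a descendant of $\pi(s)$. If the edges from $s$ and $s'$ to their parents crossed, each of $\pi(s),\pi(s')$ would be a proper descendant of the other.

There are $\frac1{2k+1}\binom{3k}{k}\le(27/4)^k$ noncrossing trees on $k+1$ vertices [No]. In a minimal diagram each has at most $\operatorname{Cr}(L)^k$ labellings. This proves the crossing number inequality in Theorem B. For ropelength we need a finer count.

**Lemma 2.** Cut each $L_j$ into $p_j$ consecutive arcs, starting at its base point. Suppose that $L_j$ passes over any one arc, of any component, at most $b_j$ times. Put $\bar p=\frac1d\sum_{s=1}^dp_{i_s}$. Then
$$M_I(L)^{1/k}\le 2e\,(2\bar p+1)\Big(\prod_{s=1}^k b_{i_s}\Big)^{1/k}.$$

*Proof.* Fix the numbers $l_v,r_v$ of left and right children of each vertex, so that $\sum_v(l_v+r_v)=k$. At most $2^k$ interval trees have these numbers. To see this, specify for each $s\le k$ the side on which its parent lies. This gives the numbers of leftward and rightward edges at every vertex, and these determine a noncrossing graph by matching parentheses.

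Given the tree, choose for each $s$ the arc containing the under-point of $c_s$. By the ordering conditions, the children of $v$ allow at most
$$\binom{p_{i_v}+l_v-1}{l_v}\binom{p_{i_v}+r_v-1}{r_v}$$
choices. After that there are at most $b_{i_s}$ choices for $c_s$.

The product of these binomial coefficients, summed over all $(l_v,r_v)_v$, is the coefficient of $z^k$ in $(1-z)^{-2d\bar p}$. Hence
$$|\mu_D(I)|\le 2^k\binom{2d\bar p+k-1}{k}\prod_{s\le k}b_{i_s}.$$
Since $k!\ge(d/e)^k$, the last binomial coefficient is at most $(e(2\bar p+1))^k$. ∎

## 3. Proof of Theorem A

Let $a_{ij}$ be the number of crossings at which $L_i$ passes over $L_j$, and put $a_i=\sum_{j\ne i}a_{ij}$. We show that for every ordering $I$ of the components and every component $r$,
$$M_I(L)\le\prod_{s\ne r}\frac{a_s}{2}.\tag{2}$$
By cyclic symmetry and relabelling, assume $I=(1,\dots,n)$ and $r=n$.

**Case 1: all linking numbers vanish.** For a bounded real function $f$, let $\|f\|$ be the length of the smallest closed interval containing $0$ and all values of $f$. Then $|f|\le\|f\|$, $\|1\|=1$, and
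$$\|fg\|\le\|f\|\,\|g\|.\tag{3}$$
Indeed, suppose $f$ and $g$ take values in $[-x,y]$ and $[-x',y']$, with $x,y,x',y'\geq0$. Then $fg$ takes values in $[-(xy'+yx'),\,xx'+yy']$.

Let $\mathcal C_{sv}$ be the set of crossings of $L_s$ over $L_v$, for $s\ne v$. Exactly half of them are positive. For any function $h$ on $\mathcal C_{sv}$,
$$\Big\|\,t\mapsto\sum_{c\in\mathcal C_{sv},\ c^-<t}\varepsilon_ch(c)\Big\|\le\frac{a_{sv}}2\,\|h\|.\tag{4}$$
To prove this, suppose $h$ takes values in $[-x,y]$ with $x,y\ge0$. Every subsum of $\sum\varepsilon_ch(c)$ has absolute value at most $\frac{a_{sv}}2(x+y)$. The function in (4) vanishes at $0$, and the difference of any two of its values is such a subsum up to sign.

Fix an interval tree $T$. For $v\neq n$, let $F_v(t)$ be the sum of $\prod\varepsilon_{c_s}$ over admissible labellings of the proper descendants of $v$, with $t$ in place of $c_v^+$. Define $F_n(t)$ likewise, using the ordering condition at the root. Then $T$ contributes $\pm F_n(1)$ to $\mu_D(I)$.

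The function $F_v$ is a product of a left factor and a right factor. List the children on one side as $s_1,\dots,s_l$, in the order in which their under-times must increase. The corresponding factor is $g_l$, where $g_0=1$ and
$$g_j(t)=\sum_{c\in\mathcal C_{s_jv},\ c^-<t}\varepsilon_c\,g_{j-1}(c^-)\,F_{s_j}(c^+).$$
By (3) and (4), $\|g_j\|\le\frac12a_{s_jv}\|g_{j-1}\|\,\|F_{s_j}\|$. Induction from the leaves gives $|F_n(1)|\le\prod_{s<n}\frac12a_{s,\pi(s)}$. A tree is determined by its parent function, so
$$|\mu_D(I)|\le\sum_T\prod_{s<n}\frac{a_{s,\pi(s)}}2\le\prod_{s<n}\frac{a_s}2.$$

**Case 2: $\operatorname{lk}(L_i,L_j)\ne0$ for some $i\ne j$.** We may assume $M_I\ge1$. Since $n\ge3$, the modulus $\Delta(I)$ divides every linking number. Thus $\Delta(I)\ge2$, and
$$M_I\le\tfrac12\Delta(I)\le\tfrac12|\operatorname{lk}(L_i,L_j)|\le\tfrac12\min(a_i,a_j).$$
No $a_s$ equals $1$, since that would produce a linking number $\pm1$. No $a_s$ equals $0$, since Lemma 1 with a root other than $s$ would give $M_I=0$. So every factor in (2) is at least $1$. At least one of $i,j$ differs from $r$, and (2) follows.

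**Conclusion.** Let $c=\sum_s a_s$ be the number of crossings between different components. Multiplying (2) over all $r$ and using the AM–GM inequality gives
$$M_I^{\,n}\le\prod_s(a_s/2)^{n-1}\le(c/2n)^{n(n-1)}.$$
Thus $c\ge2nM_I^{1/(n-1)}$.

For ropelength we use the illumination argument of [BS, KM]. Let $L$ have thickness $1$ and length $\ell$. The average of $c$ over projection directions is at most
$$\frac1{4\pi}\sum_j\int_{L_j}\int_{L\setminus L_j}\frac{ds_y\,ds_x}{|x-y|^2}.$$
Fix $x\in L_j$. The part of $L\setminus L_j$ within distance $\rho$ of $x$ is empty for $\rho<2$. For $\rho\ge2$, comparing volumes shows that its length is at most $\frac43(\rho+1)^3\le\frac92\rho^3$. By rearrangement, the inner integral is at most
$$\int_0^\ell\Big(\frac9{2s}\Big)^{2/3}ds=3(9/2)^{2/3}\ell^{1/3}.$$
Since $3(9/2)^{2/3}/(4\pi)<2/3$, we obtain $\frac23\ell^{4/3}\ge2nM(L)^{1/(n-1)}$. ∎

## 4. Proof of Theorem B

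Discard the components that do not occur in $I$, and put $\bar\ell=\frac1d\sum_s\ell_{i_s}$. It remains to show that
$$M_I^{1/k}\le10^4\,\bar\ell^{\,4/3}.\tag{5}$$
Since the thickness is at least $1$, the curvature is at most $1$ and the open unit normal discs are disjoint. The unit tube over an arc of length $h$ has volume $\pi h$. By Fenchel's theorem, $\ell_j\ge2\pi$.

**Step 1: an inscribed polygon.** Divide $L_j$ into $N_j=\lceil\ell_j\rceil\geq7$ arcs of equal length, which lies in $(6/7,1]$. Replace each arc by its chord.

This preserves the link type. Along each arc the tangent turns by less than $\pi/2$, so the normal plane at any point of the arc meets the chord exactly once. It does so at distance less than $1$ from that point. The polygon is therefore a continuous section of the open normal disc bundle, and is isotopic to $L$. From now on, each $L_j$ is regarded as its set of edges.

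For an edge $f$, let $x_f$ be the midpoint of the corresponding arc. The edge lies within $1/2$ of $x_f$, and the tube over the arc lies within $3/2$ of $x_f$. Comparing volumes gives, for every point $x$,
$$\#\{f:|x_f-x|\le r\}\le\tfrac{14}9\,(r+\tfrac32)^3.\tag{6}$$

**Step 2: a positive semidefinite majorant for crossings.** We use an energy in the spirit of Kaufman's proof of the projection theorem [Ka]. Let $\operatorname{pr}_v$ be orthogonal projection along $v\in S^2$. For sets of edges $P,Q$, put
$$E_v(P,Q)=\sum_{f\in P,\ g\in Q}\exp\big(1-|\operatorname{pr}_v(x_f-x_g)|^2\big),\qquad E_v(P)=E_v(P,P).$$
In a generic projection two edges cross at most once, and if they do, their summand is at least $1$. The Gaussian kernel is positive semidefinite, so by Cauchy–Schwarz,
$$\#\{\text{crossings of }P\text{ over }Q\}\le E_v(P,Q)\le\sqrt{E_v(P)E_v(Q)}.\tag{7}$$
The kernel is also pointwise positive. Hence, for disjoint $P$ and $Q$,
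$$E_v(P)+E_v(Q)\le E_v(P\cup Q)\le\big(\sqrt{E_v(P)}+\sqrt{E_v(Q)}\big)^2.\tag{8}$$

If $|x_f-x_g|=r$, the mean of the summand over $v$ is
$$e\int_0^1e^{-r^2(1-t^2)}dt\le e\int_0^1e^{-r^2(1-t)}dt\le e\min(1,r^{-2})\le\frac{25e}{4(r+\frac32)^2}.\tag{9}$$
Fix $f\in P$, and list the distances from $x_f$ to the points $x_g$, $g\in P$, as $r_1\le r_2\le\cdots$. By (6), $(r_u+\frac32)^{-2}\le(14/(9u))^{2/3}$. Summing over $u$ and $f$ gives
$$\operatorname{mean}_vE_v(P)\le\frac{75e}4\Big(\frac{14}9\Big)^{2/3}|P|^{4/3}\le70\,|P|^{4/3}.\tag{10}$$

**Step 3: choosing the direction.** Put
$$\nu=\Big\lceil\frac1d\sum_{s=1}^dN_{i_s}\Big\rceil,\qquad K=70\,\nu^{4/3}.$$
Then $7\le\nu<\bar\ell+2<\frac43\bar\ell$, and $K>900$. Divide $L_j$ into $\lceil N_j/\nu\rceil$ blocks, each consisting of at most $\nu$ consecutive edges. Define
$$A(v)=\frac1{dK}\sum_{s=1}^d\ \sum_{\text{blocks }P\subset L_{i_s}}E_v(P),\qquad B(v)=\frac1{1.6\,k\sqrt K}\sum_{s=1}^k\sqrt{E_v(L_{i_s})}.$$
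By (10), the mean of $A$ is at most $1$. So is the mean of $B$, by (10), Jensen's inequality and
$$\frac1k\sum_{s\le k}N_{i_s}^{2/3}\le(d\nu/k)^{2/3}\le(2\nu)^{2/3}<1.6\,\nu^{2/3}.$$
Fix a generic $v$ with $A+B\le2$, and let $D$ be the resulting diagram.

**Step 4: cutting into arcs of small energy.** Traverse each block edge by edge, ending the current arc as soon as its energy is at least $K$. By the first inequality in (8), a block $P$ is cut into at most $1+E_v(P)/K$ arcs. The average over $s$ of the number of blocks of $L_{i_s}$ is at most $2$. In the notation of Lemma 2, this gives
$$\bar p\le2+A.$$

A single edge has energy $e$. By the second inequality in (8), every arc $Q$ satisfies
$$\sqrt{E_v(Q)}\le\sqrt K+\sqrt e\le1.06\sqrt K.$$
By (7), we may take $b_j=1.06\sqrt{KE_v(L_j)}$. The AM–GM inequality gives $(\prod_{s\le k}b_{i_s})^{1/k}\le1.06\cdot1.6\,KB$. Lemma 2 now yields
$$M_I^{1/k}\le2e\cdot1.06\cdot1.6\,(5+2A)B\,K.$$
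Since $0\le B\le2$, we have $(5+2A)B\le(9-2B)B\le10$. Therefore
$$M_I^{1/k}\le6500\,\nu^{4/3}\le 6500\,(4/3)^{4/3}\,\bar\ell^{\,4/3}<10^4\,\bar\ell^{\,4/3}.$$
This is (5). ∎

## 5. Extremal links

Suppose all Milnor invariants of $L$ of length less than $d$ vanish. Then $\lambda_j=1+\Lambda_j+(\text{terms of degree}\geq d)$. By Magnus's theorem, $\Lambda_j$ is a Lie polynomial of degree $d-1$. Put
$$\Theta(L)=\sum_j\Lambda_jX_j=\sum_{|I|=d}\bar\mu_L(I)X_{i_1}\cdots X_{i_d}.$$
Let $\operatorname{Cyc}$ be the linear map sending a monomial to the sum of its $d$ cyclic rotations. Cyclic symmetry gives $\operatorname{Cyc}\Theta=d\,\Theta$.

If $L$ is Brunnian with $d$ components, each monomial of $\Theta$ contains each variable exactly once. In that case
$$\Theta(L)=\operatorname{Cyc}(\Lambda_jX_j)\quad\text{for every }j.\tag{11}$$
Also, $\Lambda_j$ can then be read from the class of $L_j$ in the free fundamental group of the complement of the other components.

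Write $R_1=X_1$ and $R_j=[R_{j-1},X_j]$.

**Proposition 3.** For all integers $n\ge2$ and $N\ge1$ there is an $n$-component Brunnian link $L(n,N)$ with
$$\Theta=\pm N^{4(n-1)}\operatorname{Cyc}(R_{n-1}X_n).$$
In particular $|\bar\mu(1,\dots,n)|=N^{4(n-1)}$. With absolute constants $C,c>0$, it satisfies
$$\operatorname{Cr}\le CnN^4,\qquad\operatorname{Rop}\le CnN^3,\qquad\mathcal T\ge c\,n^{-1/3}N^{-1}.$$

The construction combines Milnor's chain [M1] with coils of $N^2$ strands, as used in [KKM]. In [KKM] one component traces a long iterated commutator. Here each component traces at most one commutator, which makes the constants independent of $n$.

*Proof.* **The plates.** Let $\Sigma$ be the rectangle $[0,9]\times[-2,2]$ with the two holes $(1,4)\times(-1,1)$ and $(5,8)\times(-1,1)$ removed. Put $H=\Sigma\times[-\frac12,\frac12]$. Obtain $H_j$ from $H$ by rotating through $(j-1)\pi/2$ about the $x$-axis and translating by $6(j-1)$ along it.

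The plates $H_1,\dots,H_n$ are disjoint and form a chain. Only $H_{j-1}$ passes through the left hole of $H_j$, and only $H_{j+1}$ passes through its right hole.

Let $*=(\frac92,2)$ and $o=(\frac92,0)$. Let $\alpha,\beta\in\pi_1(\Sigma,*)$ run to $o$, once around the left or right hole respectively, and back. For $w\in\pi_1(\Sigma,*)$, take a simple polygonal path in $H$ from $(*,-\frac12)$ to $(*,\frac12)$, of nondecreasing height. We require its projection to represent $w$ and to meet $\partial\Sigma$ only at its ends. Close the path by the vertical segment over $*$, and call the result $\Gamma(w)$.

A small tilt turns the path into a graph over the height, so homotopies of the projected loop give isotopies of $\Gamma(w)$. In particular, if $w$ becomes trivial when a hole is filled, then $\Gamma(w)$ bounds a disc in any neighbourhood of the filled plate.

Put $q=N^2$. Define $L_j\subset H_j$ by
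$$L_1=\Gamma(\beta^q),\qquad L_j=\Gamma([\alpha^q,\beta^q])\quad(1<j<n),\qquad L_n=\Gamma(\alpha^q).$$
Deleting a component frees a hole in each neighbouring plate, so its neighbours become split unknots. This propagates to both ends of the chain. Hence the link is Brunnian.

**The invariants.** Let $A_j\subset H_j$ be the copy of the boundary of $[\frac12,\frac92]\times[-\frac32,\frac32]\times\{0\}$, oriented to represent $\alpha$. The same argument shows that $C_j=L_1\cup\dots\cup L_j\cup A_{j+1}$ is Brunnian for $j<n$.

We claim that in the complement of $L_1\cup\dots\cup L_j$, the loop $A_{j+1}$ has Magnus expansion
$$1\pm q^{2j-1}R_j+\text{higher terms}.\tag{12}$$
For $j=1$ this says that $\operatorname{lk}(L_1,A_2)=\pm q$.

For $j>1$, work in the complement of the unlink $L_1\cup\dots\cup L_{j-1}\cup A_{j+1}$, which contains $H_j$. Give $A_{j+1}$ the variable $Y$. A plane separates $A_{j+1}$ from $L_1\cup\dots\cup L_{j-1}\cup A_j$. So, by induction, the loop $\alpha$ of $H_j$ has leading term $\pm q^{2j-3}R_{j-1}$. The loop $\beta$ is a meridian of $A_{j+1}$, with leading term $\pm Y$.

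Hence $L_j=[\alpha^q,\beta^q]$ has leading term $\pm q^{2j-1}[R_{j-1},Y]$. Apply (11) to $C_j$, and use the identity
$$\operatorname{Cyc}([R_{j-1},Y]X_j)=-\operatorname{Cyc}([R_{j-1},X_j]Y).$$
This proves (12). Finally, $L_n=\alpha^q$ has leading term $\pm q^{2n-2}R_{n-1}$, which gives the formula for $\Theta$.

**Ropelength.** Scale by $20N$. We realize each $L_j$ in the integer lattice.

A factor $\alpha^{\pm N}$ or $\beta^{\pm N}$ uses two consecutive layers of its plate. In the first layer, go from $o$ towards the hole and follow an inward rectangular spiral around it, with $N$ turns and unit spacing. Rise one unit, return straight to $o$, and rise one more unit. This path is simple and has length $O(N^2)$.

Each of our words has at most $4N$ such factors, and the plate has height $20N$. We join $*$ to $o$ in the bottom layer, rise one unit, and stack the factors. We then rise to the top layer and return to $*$.

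The result is a lattice link of length $O(nN^3)$. Rounding its corners in a fixed way gives thickness bounded below by an absolute constant.

**Crossing number.** The lattice link lies in a beam with cross-section $80N\times80N$. So it has $O(\min(r^3,N^2r))$ edges within distance $r\ge1$ of a given edge. By (9), two edges whose midpoints are at distance $r$ cross in a random projection with probability $O(\min(1,r^{-2}))$. Summing over dyadic ranges of $r$, each edge has $O(N)$ crossings on average. Some projection therefore has $O(nN^4)$ crossings.

**Embedding thickness.** We fold the unscaled beam $[0,6n+3]\times[-2,2]^2$. Take a path that snakes through a cubical grid of spacing $40$, and round its corners in a fixed smooth way with curvature at most $1/10$. This gives a unit-speed arc $\zeta$ of length $6n+3$ in a ball of radius $O(n^{1/3})$. With a positively oriented parallel normal frame $e_1,e_2$, put
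$$\Phi(x,y,z)=\zeta(x)+ye_1(x)+ze_2(x).$$
This is an orientation-preserving embedding of the beam, so it preserves link types. Its first and second derivatives are bounded by absolute constants, and $|\Phi(p)-\Phi(p')|\ge c\min(|p-p'|,1)$. These bounds persist when $\Phi$ is conjugated by the scaling by $20N$.

By [Fe, Theorem 4.18], a link has reach at least $\rho$ exactly when
$$\operatorname{dist}(p'-p,T_pL)\le\frac{|p'-p|^2}{2\rho}\qquad\text{for all }p,p'\in L.$$
The rescaled map preserves this condition up to an absolute factor in $\rho$. For $|p-p'|\le1$ this follows from Taylor's formula. For other pairs the images are at distance at least $c$, and the condition is immediate.

The folded link thus has thickness bounded below and lies in a ball of radius $O(n^{1/3}N)$. ∎

**Proof of Theorem C.** Apply Proposition 3 with $N=\lceil M^{1/(4(n-1))}\rceil\le2M^{1/(4(n-1))}$. This gives one direction of each estimate.

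The opposite directions for $\operatorname{Cr}$ and $\operatorname{Rop}$ follow from Theorems A and B, together with $\operatorname{Cr}\ge2|\operatorname{lk}|$ for $n=2$. Finally, a link of thickness $\tau$ in the unit ball has its tube inside the ball of radius $2$. Comparing volumes gives $\operatorname{Rop}\le\frac{32}3\tau^{-3}$. Theorem B then gives
$$\mathcal T\le23\,n^{-1/3}M^{-\frac1{4(n-1)}}.\qquad∎$$

For repeated indices we use a fusion formula that goes back to Cochran [Co]. We include a proof.

**Lemma 4.** Let $d\ge3$, and suppose all invariants of $L$ of length less than $d$ vanish. Let $L'$ be obtained by an oriented band sum of $L_1$ and $L_2$. Then the invariants of $L'$ of length less than $d$ vanish, and $\Theta(L')=\Theta(L)|_{X_1=X_2=X}$.

*Proof.* After an isotopy, the band is a small planar rectangle meeting nothing else in the diagram. Put the base points of $L_1$ and $L_2$ at its feet. The fused component traverses $L_1$ and then $L_2$.

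The equations (1) for the $Y_c$ in $L'$ are those for $L$ with $X_1=X_2=X$, except for one change. At over-points on $L_2$, the variable $X$ is replaced by $U_1(1)^{-1}XU_1(1)$. For the specialized solution for $L$, this equals $\lambda_1^{-1}X\lambda_1$, which agrees with $X$ in degrees below $d$. By degreewise uniqueness, the two solutions agree in those degrees.

The fused component has self-writhe $w_1+w_2$, because $\operatorname{lk}(L_1,L_2)=0$. In degrees below $d$, its longitude is therefore $\lambda_1\lambda_2=1+\Lambda_1+\Lambda_2$, specialized at $X_1=X_2=X$. The other longitudes are simply specialized. ∎

**Proof of Theorem D(2).** Let $L$ be a link as in the hypothesis. We have $d\,\Theta(L)=\sum_j\operatorname{Cyc}(\Lambda_jX_j)$, and left-normed brackets span the Lie polynomials. So there is a sequence $(j_1,\dots,j_d)$ such that $X_{i_1}\cdots X_{i_d}$ has a nonzero integer coefficient in
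$$\operatorname{Cyc}\big([\dots[X_{j_1},X_{j_2}],\dots,X_{j_{d-1}}]\,X_{j_d}\big).$$
Give the $s$th component of $L(d,N)$ the label $j_s$, and fuse components with equal labels. No fusion is needed when $d=2$. By Lemma 4, the resulting link has all shorter invariants zero and $|\bar\mu(I)|\ge N^{4(d-1)}$.

In the unscaled picture, the plates and the closing segments over $*$ do not depend on $N$. We can therefore choose the bands once and for all, meeting the plates only in short interior intervals of the closing segments. After rounding corners at scale $1/N$, the fused links lie in a fixed ball and have thickness at least $c'_I/N$. A fixed smooth chart transfers them to $S^3$, changing only this constant.

Thus $|\bar\mu(I)|\ge c_I\tau^{-4(d-1)}$. The thicknesses tend to zero by part (1), which we prove next. ∎

For example, the labels $(1,2,2,1)$ give $\bar\mu(1122)=\pm2N^{12}$.

## 6. Proof of Theorem D(1)

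Let $Z\subset S^m$ be the union of the components of codimension two. Let $G=\pi_1(S^m\setminus Z)$, with lower central series $G=G_1\supset G_2\supset\cdots$.

For $m\ge4$, let $\gamma$ be the circle component. Alexander duality gives $H_2(S^m\setminus Z)=0$. By Stallings' theorem [St], a choice of meridians $m_j$ then identifies each $G/G_q$ with a free nilpotent group. The Milnor invariants of length $d$ are the coefficients of $X_{i_1}\cdots X_{i_{d-1}}$ in the Magnus expansion of $\gamma$. As usual, such a coefficient is independent of the choices when the coefficients of its proper nonempty subsequences vanish. We bound all these coefficients for one choice of meridians.

For $m=3$, rotate $I$ so that $i_1\ne i_d$, and let $\gamma$ be a parallel of $L_{i_d}$. Milnor's invariant may be computed from any word in the meridians that represents the longitude modulo a sufficiently deep $G_q$ [M2]. As in §2, the framing of the parallel does not affect the relevant coefficient.

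Assume $\tau\le1$. All constants below depend only on $m$ and $d$. Put $\delta=\epsilon\tau$ and $\Omega=\{x:\operatorname{dist}(x,Z)\ge\delta\}$, and fix a base point in $\Omega$. A *meridian* consists of a tail in $\Omega$, a positively oriented fibre circle of $\partial\Omega$, and the reversed tail.

At scales below a fixed multiple of $\tau$, normal coordinates near $Z$ are uniformly bi-Lipschitz to the flat model $(\mathbb R^m,\mathbb R^{m-2})$. So for a small fixed $\epsilon$ and some $C_0\geq1$, the following properties of the flat model hold.

* **(a)** Every point is within $\delta$ of $\Omega$. Two points of $\Omega$ at distance at most $3\delta$ are joined in $\Omega$ by a path of length at most $C_0\delta$. If both lie in $\partial\Omega$, the path can be taken in $\partial\Omega$.
* **(b)** A loop in $\Omega$ of length at most $4C_0\delta$ is either null-homotopic or homotopic to a bounded power of a fibre circle, joined to the loop's base point by a path of length $O(\delta)$.

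Applying (a) along geodesics shows that $\Omega$ has intrinsic diameter $O(1)$. Call a meridian *short* if its tail has length at most a sufficiently large constant.

**Claim.** A based loop of length $\ell$ in $\Omega$ is a product of $O((1+\ell)\tau^{-2})$ short meridians and their inverses.

By the diameter bound, the loop is a product of $O(1+\ell)$ loops of length $O(1)$, so it suffices to treat one of these. Such a loop misses a ball of definite radius in $S^m$. It therefore extends to an $O(1)$-Lipschitz map of the unit square into $S^m$.

Subdivide the square into an $O(\tau^{-1})\times O(\tau^{-1})$ grid whose edges have images of length at most $\delta$. Using (a), move the interior vertices into $\Omega$ and replace the interior edges by paths in $\Omega$ of length at most $C_0\delta$.

In the grid graph, the boundary of the square is a product of the $O(\tau^{-2})$ cell boundaries, each conjugated by a path with $O(\tau^{-1})$ edges. The images of these paths have length $O(1)$. Applying (b) to each cell proves the claim.

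Each component of $\partial\Omega$ is covered by $O(\tau^{-m})$ balls of radius $\delta$ centred on it. By (a), its intrinsic diameter is $O(\tau^{1-m})$. Choose a short meridian $m_j$ for each component of $Z$. Any short meridian $a$ of that component satisfies
$$a=g_a^{-1}m_jg_a,$$
where $g_a$ follows the two tails and a path in $\partial\Omega$ between their ends. So $g_a$ can be taken of length $O(\tau^{1-m})$.

The loop $\gamma$ can also be taken in $\Omega$ with length $O(\tau^{1-m})$, by comparing the volume of a tube with that of $S^m$. For $m=3$, we obtain it by parallel transport of a normal vector, starting at the end of the tail of $m_{i_d}$ and closing up along a fibre.

By the claim, $\gamma$ and all the $g_a$ are words of length at most
$$W=C\tau^{-(m+1)}$$
in short meridians. Fix such words. Following Milnor, define substitutions by
$$\eta_1(a)=m_j,\qquad\eta_{q+1}(a)=\eta_q(g_a)^{-1}\,m_j\,\eta_q(g_a),$$
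extended multiplicatively to words. By induction, $\eta_q(a)\equiv a$ modulo $G_{q+1}$.

We show by induction on $q\le d$ that, for $1\le r<d$, the degree $r$ Magnus coefficients of $\eta_q(a)^{\pm1}$ are $O(W^{r-1})$, uniformly in $a$. This is clear for $q=1$.

Suppose it holds for $q$. A product of at most $W$ elements $\eta_q(a)^{\pm1}$ then has degree $r$ coefficients $O(W^r)$. Indeed, terms using $l$ nonconstant factors contribute $O(W^l\cdot W^{r-l})$. The identity
$$\eta_{q+1}(a)^{\pm1}-1=\eta_q(g_a)^{-1}\,(m_j^{\pm1}-1)\,\eta_q(g_a)$$
now gives the assertion for $q+1$, since the middle factor has no constant term.

Finally, apply the product estimate to $\eta_d(\gamma)$, which represents $\gamma$ modulo $G_{d+1}$. Its coefficients of degree $d-1$ are $O(W^{d-1})=O(\tau^{-(m+1)(d-1)})$. ∎
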